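\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Difference equations with trivial $p$-curvature]
{Difference equations that are trivial\\ in almost every characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck's conjecture predicts that a linear differential equation with
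vanishing $p$-curvatures has a finite Galois group. For difference equations
$y(h+1)=A(h)y(h)$ the same statement fails in rank one, because of quotients of
gamma functions. In this paper we ask whether gamma functions are the only
obstruction, and show that they are not. The Galois group of a difference equation
with trivial $p$-curvatures is connected, and every connected linear algebraic
group whose simple factors have types $A$ and $C$ occurs. In particular, all
connected solvable groups occur, and in every rank there are irreducible equations
with a full set of rational solutions modulo almost every prime.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Consider a linear differential equation over a number field that has a full set of
rational solutions modulo almost every prime. Grothendieck conjectured that its
Galois group is finite. In \cite{K1} this was proved for Gauss--Manin connections,
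and in \cite{K2} the conjecture was turned into a description of the Lie algebra
of the Galois group by $p$-curvatures. In \cite{DV} the analogous statements were
proved for $q$-difference equations. For the shift $h\mapsto h+1$ the analogue is
false: a counterexample of rank one is given in \cite[Section 5.4]{PS}. Its
solution is a quotient of gamma functions and its Galois group is a torus. This
leaves open the possibility that the principle holds up to gamma factors, for
instance for all equations with a semisimple or unipotent Galois group. In this
paper we show that it does not.

\subsection{Difference equations}

Let $C=\overline\Q$ and $F=C(h)$. Let $\sigma$ be the automorphism
$h\mapsto h+1$ of $F$. A matrix $A\in\GL_n(F)$ defines the equation
\begin{equation}\label{eq}
y(h+1)=A(h)\,y(h)
\end{equation}
for column vectors $y$. For $m\geq1$ set
\[
A_m(h)=A(h+m-1)\cdots A(h+1)A(h),\qquad A^{[m]}(h)=A_m(mh).
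\]
We call $A^{[m]}$ the $m$-th iterate of $A$. It is the equation
$y(h+m)=A_m(h)y(h)$ with the variable rescaled so that the step equals $1$.

\subsection{Galois groups over $\overline\Q$}

The Galois group of \eqref{eq} is an algebraic subgroup of $\GL_n$ over $C$,
defined up to conjugation. It governs the algebraic relations among the solutions;
see Section \ref{ss:review}. Every connected linear algebraic group is the Galois
group of some equation \eqref{eq}, see \cite[Chapter 3]{PS}.

\subsection{Reduction modulo $p$}

The entries of $A$ are defined over a number field $K$. For almost every prime
$\fp$ of $K$ we can reduce $A$ modulo $\fp$. Let $k$ be an algebraic closure of
the residue field and $p$ its characteristic. The matrix
\[
\Psi(A)=A_p \bmod \fp\ \in\ \GL_n(k(h))
\]
is called the $p$-curvature. By Hilbert's Theorem 90, we have $\Psi(A)=1$ if and
only if the reduced equation has $n$ independent solutions in $k(h)^n$. We say
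that $A$ is \emph{$p$-trivial} if $\Psi(A)=1$ for almost all $\fp$.

Throughout the paper $\lambda=h^p-h$. For $c\in k$ we have
\begin{equation}\label{norm}
\prod_{j=0}^{p-1}\Big(1+\frac c{h+j}\Big)=1+\frac{c^p-c}{\lambda}\,.
\end{equation}
Hence $A=1+c/h$ is $p$-trivial for every rational $c$. Its solution is
$\Gamma(h+c)/\Gamma(h)$, and for $c\notin\Z$ its Galois group is $\mathbb G_m$.
This is the counterexample mentioned above.

\subsection{Which groups occur?}

We study the Galois groups of $p$-trivial equations. We know of no earlier result
on this question beyond the rank one example, and of no published conjecture on
the answer. There is one simple restriction.

\begin{thm}\label{thm:conn}
The Galois group of a $p$-trivial equation is connected.
\end{thm}

Thus nontrivial finite groups, which are the expected answer for differential
equations, never occur. Our main result goes in the opposite direction.

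\begin{thm}\label{thm:main}
Let $G$ be a connected linear algebraic group over $\overline\Q$. Assume that all
simple factors of its maximal semisimple quotient have type $A$ or $C$. Then there
is a $p$-trivial element $A\in G(F)$ whose Galois group is $G$.
\end{thm}

\begin{cor}
${}$
\begin{enumerate}
\item[(i)] A solvable linear algebraic group is the Galois group of a $p$-trivial
equation if and only if it is connected.
\item[(ii)] For every $n$ there is an equation of rank $n$ with Galois group
$\SL_n$ that has $n$ independent rational solutions modulo almost every prime.
\end{enumerate}
\end{cor}

We do not obtain the complete list of groups. Simple groups of the remaining types
are not covered by our construction, and we do not claim that they fail to occur.

\subsection{An equation with one pole}

The semisimple groups come from the equation with matrix
\begin{equation}\label{B}
B(h)=g\Big(1+\frac Xh\Big).
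\end{equation}
Here $g=\diag(t_1,\dots,t_n)$ has distinct nonzero entries, and $X$ is a constant
matrix of rank one with diagonal entries $a_1,\dots,a_n$. Up to normalization,
this is the classical contiguity relation in $h$ for the integrals of
$t^h\prod_i(t-t_i)^{-a_i}$.

\begin{thm}\label{thm:char}
Over an algebraically closed field of characteristic $p$, we have
\begin{equation}\label{char}
\det\big(T-\Psi(B)\big)=\prod_{i=1}^n(T-t_i^p)\cdot
\Big(1-\frac1\lambda\sum_{i=1}^n\frac{(a_i^p-a_i)\,t_i^p}{T-t_i^p}\Big).
\end{equation}
\end{thm}

\begin{cor}\label{cor:crit}
Let $B$ be defined over $\overline\Q$. The iterate $B^{[N]}$ is $p$-trivial if and
only if $g^N=1$ and all $a_i$ are rational.
\end{cor}

\begin{ex}
Let $\omega$ be a primitive cube root of unity and
\[
B(h)=\begin{pmatrix}\omega&0\\0&\omega^{2}\end{pmatrix}
\left(1+\frac1{3h}\begin{pmatrix}1&-1\\1&-1\end{pmatrix}\right).
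\]
Then $A(h)=B(3h+2)B(3h+1)B(3h)$ has $\Psi(A)=1$ for all $p\neq3$. Its Galois group
is $\SL_2$, by Theorem \ref{thm:conn} and Proposition \ref{pr:irr}.
\end{ex}

Spectra of $p$-curvature operators of hypergeometric difference equations were
studied in \cite[Section 6]{EV} and \cite{TV}. Formula \eqref{char} is of the same
kind, and we prove it directly. Katz computed the groups attached to the
$\ell$-adic counterparts of such integrals in many cases \cite{K3}. The formal
solution in Section \ref{ss:formal} goes back to Birkhoff \cite{Bi}. Reducing a
unipotent radical to its abelianization is Kovacic's method \cite{Ko}.

The point of our construction is to give the $p$-curvature a semisimple part of
finite order that leaves no room for a unipotent part, and then to pass to an
iterate. We do this once for simple groups and once for the unipotent radical.

\subsection{Plan of the paper}

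Section \ref{sec:gal} collects facts on Galois groups and proves Theorem
\ref{thm:conn}. Section \ref{sec:pole} treats equation \eqref{B} and realizes
$\SL_n$ and $\Sp_n$. Section \ref{sec:rad} proves Theorem \ref{thm:main}.
Appendix \ref{app} relates $p$-trivial equations to differential equations with
three singular points.

\section{Galois group of a $p$-trivial equation}\label{sec:gal}

In this section we recall the Picard--Vessiot theory and describe the behavior of
$p$-curvatures and Galois groups under iteration.

\subsection{Review of the Picard--Vessiot theory}\label{ss:review}

A Picard--Vessiot ring of \eqref{eq} is a simple difference $F$-algebra
$R=F[Y,\det Y^{-1}]$, where $\sigma(Y)=AY$. The Galois group $H$ consists of the
automorphisms of $R$ over $F$ that commute with $\sigma$. They act by
$Y\mapsto Yx$ with $x\in\GL_n(C)$. We use the following results of
\cite[Chapter 1]{PS}.

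\begin{enumerate}
\item[(G1)] The scheme $\Spec R$ is a trivial $H$-torsor over $F$, and $R^H=F$.
There is $Q\in\GL_n(F)$ with $\sigma(Q)AQ^{-1}\in H(F)$.
\item[(G2)] If $A\in G(F)$ for a closed subgroup $G\subset\GL_n$, then one can take
$Y\in G(R)$, so that $H\subset G$. For a homomorphism $\varphi:G\to G'$, the Galois
group of $\varphi(A)$ is $\varphi(H)$.
\item[(G3)] If $E\subset C^n$ is $H$-stable, then the $R$-span of $YE$ equals
$R\otimes_F\cE$ for a subspace $\cE\subset F^n$.
\item[(G4)] If $\sigma(Y)=AY$ for an invertible matrix $Y$ over a difference field
containing $F$ whose field of constants is $C$, then $F[Y,\det Y^{-1}]$ is a
Picard--Vessiot ring.
\end{enumerate}

Algebraic groups and homomorphisms over $C$ can be reduced modulo almost all
primes, and $\Psi(\varphi(A))=\varphi(\Psi(A))$. Hence homomorphisms preserve
$p$-triviality. So does the substitution $A\mapsto\sigma(Q)AQ^{-1}$, which
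conjugates the $p$-curvature by $Q$.

Let $\Omega=\bigcup_m C((h^{-1/m}))$, with $\sigma(h^a)=h^a(1+1/h)^a$. The
constants of any power $\sigma^N$, $N\geq1$, form the field $C$. The automorphism
$h^a\mapsto e^{2\pi ia}h^a$ fixes $F$ and commutes with $\sigma$. If
$Y\in\GL_n(\Omega)$ is a fundamental matrix, this automorphism sends $Y$ to
$Y\gamma$, and $\gamma\in H$ by (G4). We call $\gamma$ the formal monodromy.

\subsection{Connectedness}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
By (G1) we may assume that $A\in H(F)$. Let $c$ be the image of $A$ in the finite
group $H/H^0$. The image of $\Psi(A)$ is $c^p$. Thus $c^p=1$ for almost all $p$,
so $c=1$ and $A\in H^0(F)$. By (G2), the group $H$ is isomorphic to a closed
subgroup of $H^0$. This subgroup has the dimension of $H^0$, so it equals $H^0$.
\end{proof}

\subsection{Iterates}

\begin{lem}\label{lem:it}
Let $N\geq1$.
\begin{enumerate}
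\item[(i)] For almost all $\fp$ we have $\Psi(A^{[N]})(h)=\Psi(A)(Nh)^N$.
\item[(ii)] If the Galois group $H$ of $A$ is connected, then the Galois group of
$A^{[N]}$ is also $H$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(A^{[N]})_p(h)=A_{Np}(Nh)$. In characteristic $p$ we have
$A_p(h+p)=A_p(h)$, so $A_{Np}=(A_p)^N$. This proves (i).

If $H$ is connected, then $R$ is a domain by (G1). Let $I\ne0$ be an ideal stable
under $\sigma^N$. The ideal $I\,\sigma(I)\cdots\sigma^{N-1}(I)\subset I$ is nonzero
and stable under $\sigma$, so $I=R$. Hence $(R,\sigma^N)$ is a Picard--Vessiot ring
of $y(h+N)=A_N(h)y(h)$. Its Galois group contains $H$, and $\Spec R$ is a torsor
under both groups. Therefore they coincide.
\end{proof}

\section{Study of the equation with one pole}\label{sec:pole}

Throughout this section $B$ is given by \eqref{B} and $D=\diag(a_1,\dots,a_n)$. We
first diagonalize $B$ at infinity. This determines the spectrum of the
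$p$-curvature and provides an element of the Galois group.

\subsection{Formal solution}\label{ss:formal}

\begin{lem}\label{lem:formal}
Over any field there is a matrix power series $P=1+O(1/h)$ in $1/h$ such that
\[
P(h+1)^{-1}B(h)P(h)=\diag(t_1f_1,\dots,t_nf_n),\qquad
f_i=1+\frac{a_i}h+O(h^{-2}).
\]
In characteristic zero one can arrange that $f_i=(1+1/h)^{a_i}$.
\end{lem}

\begin{proof}
Let $j\geq1$. The substitution $1+P_jh^{-j}$ preserves the coefficients of
$1,\dots,h^{-j+1}$ and adds $gP_j-P_jg$ to the coefficient of $h^{-j}$. Since the
$t_i$ are distinct, $gP_j-P_jg$ can be any matrix with zero diagonal. The first
claim follows by induction on $j$.

For $s=1+ch^{-j}$ we have $s(h+1)/s(h)=1-jc\,h^{-j-1}+O(h^{-j-2})$. So in
characteristic zero every series $1+O(h^{-2})$ has the form $s(h+1)/s(h)$ with
$s=1+O(1/h)$. A diagonal substitution now gives the second claim.
\end{proof}

\subsection{$p$-curvature}

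\begin{proof}[Proof of Theorem \ref{thm:char}]
Write $\Psi=\Psi(B)$. Since $X$ has rank one, we have
$\Lambda^m(1+X/h)=1+X^{(m)}/h$ for a constant matrix $X^{(m)}$. Since
$\lambda=\prod_{j=0}^{p-1}(h+j)$, it follows that $\lambda\tr\Lambda^m\Psi$ is a
polynomial in $h$ of degree at most $p$. It is invariant under $\sigma$, because
$\Psi(h+1)B(h)=B(h)\Psi(h)$. Hence it is a linear combination of $1$ and
$\lambda$, and
\begin{equation}\label{shape}
\det(T-\Psi)=u_0(T)+u_1(T)/\lambda
\end{equation}
for polynomials $u_0,u_1$ with constant coefficients.

We find $u_0$ and $u_1$ by expanding at infinity. By Lemma \ref{lem:formal}, the
eigenvalues of $\Psi$ are $t_i^p\prod_{j=0}^{p-1}f_i(h+j)$. Modulo $h^{-p-1}$ we
may replace $f_i$ by a polynomial in $1/h$. Factor this polynomial as
$\prod_s(1+c_s/h)$, where $\sum_sc_s=a_i$. By \eqref{norm}, the $i$-th eigenvalue
equals
\[
t_i^p\big(1+(a_i^p-a_i)h^{-p}\big)+O(h^{-p-1}).
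\]
Since $1/\lambda=h^{-p}+O(h^{-p-1})$, comparison with \eqref{shape} gives
\eqref{char}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:crit}]
Suppose that $g^N=1$ and $a_i\in\Q$. For almost all $\fp$, formula \eqref{char}
shows that $\Psi(B)$ has the distinct eigenvalues $t_i^p$. Hence it is
diagonalizable and $\Psi(B)^N=1$. Apply Lemma \ref{lem:it}\,(i).

Conversely, if $\Psi(B)^N=1$, then the eigenvalues of $\Psi(B)$ are constant. By
\eqref{char}, we get $a_i^p\equiv a_i$ and $t_i^N\equiv1$ modulo $\fp$. If this
holds for almost all $\fp$, then $t_i^N=1$, and $a_i\in\Q$ by the Chebotarev
density theorem.
\end{proof}

\subsection{Irreducibility}

Assume that $g^N=1$ and $a_i\in\Q$. By Lemma \ref{lem:formal}, the matrix
$Y=P(h)h^D\in\GL_n(\Omega)$ satisfies
\begin{equation}\label{BY}
B(h)Y(h)=Y(h+1)\,g.
\end{equation}
Thus $Y$ is a fundamental matrix of $y(h+N)=B_N(h)y(h)$, and $P(Nh)h^D$ is a
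fundamental matrix of $B^{[N]}$. The formal monodromy is $\gamma=e^{2\pi iD}$.

\begin{pr}\label{pr:irr}
Assume in addition that $\tr X=0$, that all entries of $X$ are nonzero, that the
$a_i$ are distinct, and that $\sum_i|a_i|<1$. Then the Galois group of $B^{[N]}$
acts irreducibly on $C^n$.
\end{pr}

\begin{proof}
We work with the equation $y(h+N)=B_N(h)y(h)$ and the matrix $Y$. Let $E$ be an
invariant subspace of dimension $m$, where $0<m<n$. The eigenvalues of $\gamma$ are
distinct, so $E$ is spanned by a set of coordinate vectors $e_i$, $i\in I$. In
particular, $gE=E$. Let $\cE\subset F^n$ be the subspace given by (G3). Formula
\eqref{BY} shows that $B\cE$ and $\sigma(\cE)$ have the same span over $\Omega$.
Hence $B\cE=\sigma(\cE)$.

Let $w(h)$ be a generator of $\Lambda^m\cE$ whose coordinates are polynomials
without a common zero, and let $d$ be its degree. Then
\[
\Lambda^mB(h)\,w(h)=r(h)\,w(h+1),\qquad r\in F^\times.
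\]
Since $X^2=0$, both $B$ and $B^{-1}$ are regular away from $h=0$, including at
infinity. So $r$ has no zeros or poles away from $h=0$, and $r$ is constant.

Set $e_I=\bigwedge_{i\in I}e_i$, $t_I=\prod_{i\in I}t_i$ and
$a_I=\sum_{i\in I}a_i$. We have $w=s\cdot(\Lambda^mP)e_I$ for a Laurent series $s$
in $1/h$ whose leading term has degree $d$. Lemma \ref{lem:formal} gives
\[
r\,\frac{s(h+1)}{s(h)}=t_I\Big(1+\frac1h\Big)^{a_I}.
\]
Comparing the first two coefficients, we get $d=a_I$. Since $|a_I|<1$, this forces
$d=0$. Thus $w$ is a constant multiple of $e_I$, and $\cE=F\otimes E$. Now
$B\cE=\sigma(\cE)$ implies $XE\subset E$. This is impossible, because $X$ has no
zero entries.
\end{proof}

\subsection{Special linear and symplectic groups}

\begin{thm}\label{thm:simple}
Let $n\geq2$, and let $G=\SL_n$, or $G=\Sp_n$ with $n$ even. For every sufficiently
large prime $\ell$ there is a $p$-trivial $A\in G(F)$ with Galois group $G$. It has
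a fundamental matrix over $\Omega$ whose formal monodromy is a nonscalar matrix of
order $\ell$.
\end{thm}

\begin{proof}
We define $\Sp_n$ by the matrix
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ with blocks of size
$n/2$. Let $\mathbb T$ be the diagonal maximal torus of $G$.

Up to conjugation, $\GL_n$ has finitely many connected semisimple subgroups. For
each of them, the diagonal matrices conjugate to one of its elements form a finite
union of tori whose dimension is the rank of the subgroup. Hence there is a finite
set $\Xi$ of nontrivial characters of $\mathbb T$ with the following property. If
$\gamma\in\mathbb T$ lies in a connected semisimple subgroup of $\GL_n$ of rank
less than $\dim\mathbb T$, then $\chi(\gamma)=1$ for some $\chi\in\Xi$.

Add to $\Xi$ the diagonal entries and their pairwise ratios. Choose a cocharacter
$\nu=(\nu_1,\dots,\nu_n)$ of $\mathbb T$ with $\langle\chi,\nu\rangle\neq0$ for all
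$\chi\in\Xi$, and put $a_i=\nu_i/\ell$. These numbers are nonzero and distinct. For
large $\ell$ we have $\sum|a_i|<1$, and $\gamma=e^{2\pi iD}$ satisfies
$\chi(\gamma)\neq1$ for all $\chi\in\Xi$.

For $G=\SL_n$, set $X_{ij}=a_j$. For $G=\Sp_n$, set
\[
X=uu^\intercal J,\qquad u=(1,\dots,1,-a_1,\dots,-a_{n/2})^\intercal .
\]
In both cases $X$ lies in the Lie algebra of $G$, has rank one and diagonal $D$,
has no zero entries, and satisfies $X^2=0$. Choose $g\in\mathbb T$ of finite order
$N$ with distinct diagonal entries. Then $B=g\exp(X/h)$ lies in $G(F)$. Put
$A=B^{[N]}$.

By Corollary \ref{cor:crit}, $A$ is $p$-trivial. Its Galois group $H$ is conjugate
to a subgroup of $G$ by (G2). It is connected by Theorem \ref{thm:conn} and
irreducible by Proposition \ref{pr:irr}, hence semisimple. It contains $\gamma$,
so its rank is $\dim\mathbb T$. The roots of $H$ therefore form a closed symmetric
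subsystem of $A_{n-1}$ or $C_{n/2}$. Such a subsystem is a product of systems of
type $A$, respectively of types $A$ and $C$, on disjoint sets of coordinates. If it
is a proper subsystem, then $H$ preserves a nonzero proper subspace. Thus $H=G$.
\end{proof}

\section{Groups with a radical}\label{sec:rad}

In this section we prove Theorem \ref{thm:main}. We treat products of simple groups
and tori, then add a free nilpotent radical, and finally pass to a quotient.

\subsection{Reductive groups}

\begin{pr}\label{pr:red}
Let $L=G_1\times\dots\times G_s\times\mathbb G_m^d$, where each $G_j$ is a special
linear or symplectic group. There is a $p$-trivial $A\in L(F)$ with Galois group
$L$.
\end{pr}

\begin{proof}
Apply Theorem \ref{thm:simple} to the groups $G_j$ with distinct primes $\ell_j$,
and take the direct sum of the equations. Its Galois group
$H\subset S=\prod_jG_j$ surjects onto each factor and contains the formal monodromy
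$(\gamma_1,\dots,\gamma_s)$. A suitable power of this element is
$(1,\dots,\gamma_j,\dots,1)$. So $H\cap G_j$ is a noncentral normal subgroup of
$G_j$, and $H=S$.

For the torus take $r_i=1+c_i/h$ with $c_i=1/(i+1)$, $i=1,\dots,d$. This equation
is $p$-trivial by \eqref{norm}. If a character $(m_1,\dots,m_d)$ is trivial on its
Galois group, then $\prod_ir_i^{m_i}=\sigma(f)/f$ for some $f\in F^\times$. The
orders of $\sigma(f)/f$ add up to zero along each coset of $\Z$. The coset of
$-c_i$ gives $m_i=0$. So the Galois group is $\mathbb G_m^d$.

The Galois group of the sum of these two equations surjects onto $S$ and onto
$\mathbb G_m^d$. Its commutator subgroup is $S\times1$, so the group equals $L$.
\end{proof}

\subsection{Twisting by the grading}

Let $L$ and $A$ be as in Proposition \ref{pr:red}. Let $V$ be a representation of
$L$ and $c\geq1$ an integer. Denote by
\[
\mathfrak n=\mathfrak n_1\oplus\dots\oplus\mathfrak n_c,\qquad \mathfrak n_1=V,
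\]
the free nilpotent Lie algebra of class $c$ on $V$, and put $U=\exp\mathfrak n$.

Let $q=c+1$ and let $\zeta$ be a primitive $q$-th root of unity. Let $\delta$ be
the automorphism of $\mathfrak n$ that acts on $\mathfrak n_i$ by $\zeta^i$. It
commutes with $L$. Choose a basis $v_1,\dots,v_m$ of $V$. Choose
$b_1,\dots,b_m\in\Q$, distinct modulo $\Z$, such that $A$ and $A^{-1}$ are regular
on every coset $b_j+\Z$. Define
\[
v(h)=\sum_{j=1}^m\frac{v_j}{h-b_j}\,,\qquad
M(h)=\exp(v(h))\,\delta\,A(h).
\]
This is an $F$-point of $U\rtimes(L\times\langle\delta\rangle)$, and $M^{[q]}$ is
an $F$-point of $U\rtimes L$.

\begin{lem}\label{lem:triv}
The element $M^{[q]}$ is $p$-trivial.
\end{lem}

\begin{proof}
Since $A$ is $p$-trivial, for almost all $\fp$ we have $\Psi(M)=u\,\delta^p$ with
$u\in U(k(h))$. Hence $\Psi(M)^q=\exp(w)$ for some $w$ in the reduction of
$\mathfrak n$ with coefficients in $k(h)$. This element commutes with $\Psi(M)$, so
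$\operatorname{Ad}(u)\,\delta^pw=w$.

Suppose that $w\neq0$, and let $w_i$ be its nonzero component of lowest degree. The
operator $\operatorname{Ad}(u)-1$ raises degrees, so $\zeta^{pi}w_i=w_i$. But
$0<i<q$, so $\zeta^{pi}\neq1$ in $k$ whenever $p$ does not divide $q$. Thus $w=0$,
and Lemma \ref{lem:it}\,(i) applies.
\end{proof}

\begin{lem}\label{lem:full}
The Galois group $H$ of $M^{[q]}$ is $U\rtimes L$.
\end{lem}

\begin{proof}
The image of $M^{[q]}$ in $L$ is $A^{[q]}$. So $H$ surjects onto $L$, by (G2) and
Lemma \ref{lem:it}\,(ii). Let $V'$ be the image of $H\cap U$ in $U/[U,U]=V$. It is
an $L$-submodule. A subgroup of a nilpotent group that surjects onto the
abelianization is the whole group. Hence it is enough to show that $W=V/V'$ is
zero.

Suppose that $W\neq0$. The image of $H$ in $W\rtimes L$ is isomorphic to $L$. It is
reductive, so it fixes a point $w_0$ for the affine action on $W$. Let $Y$ be a
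fundamental matrix with values in $U\rtimes L$, as in (G2). Then $Yw_0$ is
invariant under $H$, hence rational by (G1). After rescaling the variable we obtain
$w\in F\otimes W$ with
\begin{equation}\label{inh}
w(h+q)-A_q(h)w(h)=\sum_{i=0}^{q-1}E_i(h)\,\bar v(h+i).
\end{equation}
Here the bar denotes the image in $W$, and
\[
E_i(h)=\zeta^{q-1-i}A(h+q-1)\cdots A(h+i+1).
\]

Choose $j$ with $\bar v_j\neq0$, and consider the progression $Z=b_j+q\Z$. The
operators $A_q$ and $E_i$ are regular and invertible on $Z$. The right-hand side of
\eqref{inh} has exactly one pole in $Z$, namely $b_j$, coming from $i=0$.

If $w$ has no pole in $Z$, then the left-hand side has none. Otherwise let
$z_-\leq z_+$ be the smallest and the largest poles of $w$ in $Z$. Then the
left-hand side has poles at the two points $z_--q$ and $z_+$. Both cases are
impossible, so $W=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

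Write a Levi decomposition $G=U_0\rtimes L_0$. By the assumption on simple factors,
there is a surjection $L\to L_0$ with $L$ as in Proposition \ref{pr:red}. Let $V$
be the Lie algebra of $U_0$, regarded as an $L$-module, and let $c\geq1$ be at least
its nilpotency class. The identity map of $V$ extends to an $L$-equivariant
surjection from $\mathfrak n$ onto the Lie algebra of $U_0$. We obtain a surjection
$\varphi:U\rtimes L\to G$.

By Lemmas \ref{lem:triv} and \ref{lem:full} and by (G2), the element
$\varphi(M^{[q]})\in G(F)$ is $p$-trivial and has Galois group $G$. \qed

\appendix

\section{Comparison with differential equations}\label{app}

We record how $p$-triviality looks after the Mellin transform. The main theorem
does not depend on this appendix. The same change of variables is used to compute
$p$-curvatures in \cite{BCS}.

Let $\cD=C[t^{\pm1}]\langle\partial\rangle$ and $h=-t\partial$, so that
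$th=(h+1)t$. An element
\[
L=\sum_{i=0}^rb_i(h)\,t^i=\sum_{j=0}^mc_j(t)\,\partial^j,\qquad b_0b_rc_m\neq0,
\]
defines both a differential operator and the recurrence $\sum_ib_i(h)y(h+i)=0$.
Assume that $r\geq1$. We call the recurrence $p$-trivial if its companion matrix
is.

\begin{pr}
${}$
\begin{enumerate}
\item[(i)] Assume that the recurrence is $p$-trivial and that the roots of $b_r$
are rational. Then the differential operator has no singular points outside
$\{0,1,\infty\}$, and almost all of its $p$-curvatures are nilpotent.
\item[(ii)] Assume that $L$ is a monic polynomial in $\vartheta=(t-1)\partial$ over
$C[t^{\pm1}]$ and that all solutions of the differential equation are algebraic.
Then the recurrence is $p$-trivial.
\end{enumerate}
\end{pr}

\begin{proof}
Let $\cD_k$ be the analogue of $\cD$ over $k$. In this ring
$\lambda=-t^p\partial^p$ and $\vartheta^p-\vartheta=(t-1)^p\partial^p$. The
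recurrence has $\Psi=1$ if and only if $t^p-1=(t-1)^p$ is right divisible by $L$ in
$k(h)\langle t^{\pm1}\rangle$.

In (i), the division introduces only the denominators $b_r(h+i)$, whose roots lie
in $\Fp$. Hence $\lambda^s(t-1)^p\in\cD_kL$ for some $s$, that is,
$(t-1)^p\partial^{ps}\in\cD_kL$. This shows that the differential $p$-curvature is
nilpotent. Comparing leading coefficients in $\partial$, we see that $c_m$ divides
$(t-1)^p$ in $k[t^{\pm1}]$. Since this holds for almost all $\fp$, the only possible
nonzero root of $c_m$ is $1$.

In (ii), the differential $p$-curvature vanishes for almost all $\fp$. So
$\vartheta^p-\vartheta$ is right divisible by $L$ over $k(t)$. Since $L$ is monic
in $\vartheta$, the quotient lies in $\cD_k$. Thus $\lambda(t^p-1)\in\cD_kL$, and
$\Psi=1$.
\end{proof}

\end{document}
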